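\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PPP}{\mathcal P}
\newcommand{\DDD}{\mathcal D}
\newcommand{\UUU}{\mathcal U}
\newcommand{\GGG}{\mathcal G}
\newcommand{\RRR}{\mathcal R}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\OG}{\mathrm O}
\newcommand{\PGU}{\mathrm{PGU}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Automorphisms of a $K3$ surface in characteristic $5$]
{The automorphism group of the supersingular $K3$ surface in characteristic $5$ with Artin invariant $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katsura, Kondo and Shimada determined the projective automorphism groups of three models of the supersingular $K3$ surface $X$ in characteristic $5$ with Artin invariant $1$. We show that the full group $\Aut(X)$ is generated by the first of these groups and four involutions, and that four cannot be replaced by three. The minimal number of generators of $\Aut(X)$ is five.
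\end{abstract}

\maketitle

\section{Introduction}

A $K3$ surface over an algebraically closed field of characteristic $p>0$ is \emph{supersingular} when its N\'eron--Severi lattice has rank $22$. The discriminant of this lattice is then $-p^{2\sigma}$, where $\sigma$ is the \emph{Artin invariant}~\cite{Artin}. For each $p$ there is exactly one such surface with $\sigma=1$. Generators of its automorphism group were found by Dolgachev and Kondo~\cite{DK} for $p=2$, and by Kondo and Shimada~\cite{KS} for $p=3$.

This paper treats $p=5$. The surface $X$ is the double plane $w^2=x^6+y^6+z^6$, and we denote its N\'eron--Severi lattice by $S$. The main theorem of Katsura, Kondo and Shimada~\cite{KKS} gives polarizations $h_F,h_1,h_2$ of degrees $2,60,80$ on $X$, with their curves of minimal degree and their projective automorphism groups. The class $h_F$ defines the double plane, and $\Aut(X,h_F)$ is a central extension of $\PGU(3,\F_{25})$ by $\Z/2\Z$. The group $\Aut(X,h_1)$ is $\mathfrak A_8$, and $\Aut(X,h_2)$ has order $1152$. Our main result passes from these finite subgroups to the whole group.

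\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(1)] The group $\Aut(X)$ is generated by $\Aut(X,h_F)$ and the four non-symplectic involutions $g_1,\dots,g_4$ constructed in Section~\ref{subsec:inv}.
\item[(2)] A subgroup generated by $\Aut(X,h_F)$ and any three automorphisms has infinite index in $\Aut(X)$. So does the subgroup generated by $\Aut(X,h_F)$, $\Aut(X,h_1)$ and $\Aut(X,h_2)$.
\item[(3)] The minimal number of generators of $\Aut(X)$ is five, and its abelianization is $(\Z/2\Z)^5\times\Z/3\Z$.
\end{itemize}
\end{theorem}

Generators can also be read off from the model $(X,h_1)$. The class $h_1$ lies in the interior of a polyhedral cone $D_1$, whose walls are listed in~\cite[Section 4.4]{KKS}. Among the primitive inward normal vectors in $S^\vee$ of these walls, choose any $s_1,\dots,s_4$ with
\[
s_k^2=-2k/5,\qquad (s_1\cdot h_1,\ s_2\cdot h_1,\ s_3\cdot h_1,\ s_4\cdot h_1)=(9,8,9,4).
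\]

\begin{theorem}\label{thm:walls}
The classes $h_1+45s_1$, $h_1+20s_2$, $h_1+15s_3$ and $h_1+5s_4$ lie in the $\Aut(X)$-orbit of $h_1$. Any four automorphisms carrying $h_1$ to these classes, together with $\Aut(X,h_F)$ and $\Aut(X,h_1)$, generate $\Aut(X)$.
\end{theorem}

We specify automorphisms through their action on $S$. We do not give polynomial formulas for them, nor defining relations.

The papers \cite{DK,KS,KKS} use the Borcherds method~\cite{B87,B98}, which Shimada~\cite{ShAlg} made into an algorithm. It tiles the nef cone by chambers and requires a list of all chambers up to congruence. For $X$ the enumeration was abandoned after more than six thousand classes had appeared~\cite[Section 4.6]{KKS}, and to our knowledge no generating set of $\Aut(X)$ has been published. Shimada~\cite{ShProj} found many double plane models of $X$ and an explicit involution not preserving $h_F$. Ohashi and Sch\"utt~\cite{OS} classified the finite symplectic groups acting on $X$, and Friesen~\cite{Fr} determined the finite extensions of the maximal ones. The complex Fermat quartic presents a similar difficulty. Keum, Oguiso and Yu~\cite{KOY} recently found generators for it by passing to an even overlattice, but $S$ has no proper even overlattice.

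Theorem~\ref{thm:walls} shows that two classes of chambers are enough. To prove it, we embed $S$ in a lattice of rank $24$ and slice the convex hull of the Weyl vectors of that lattice by $S\otimes\R$. The dual complex of chambers comes from Borcherds~\cite{B87,B98}, and the use of convex hulls of orbits from Epstein and Penner~\cite{EP}. We simplify paths by peak reduction in the manner of Whitehead~\cite{Wh}. Our lower bounds count intersections with hyperplanes, as in Millson~\cite{Mi}.

The paper is organized as follows. Section~\ref{sec:lattices} recalls what we need from~\cite{KKS} and introduces the lattice of rank $24$. Section~\ref{sec:walls} studies the walls of its chambers, Section~\ref{sec:paths} contains the peak reduction, and Section~\ref{sec:cells} proves a connectedness theorem. Theorems~\ref{thm:main} and~\ref{thm:walls} are proved in Section~\ref{sec:proof}. The data quoted from~\cite{KKS} were obtained there by computer. No further machine computation is used.

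\section{Lattices and the Borcherds method}\label{sec:lattices}

A \emph{root} is a lattice vector $r$ with $r^2=-2$, and its reflection is $x\mapsto x+(x\cdot r)r$. For a lattice $M$ we write $M_\R=M\otimes\R$, and $x_M$ for the orthogonal projection of $x$ to $M_\R$. If $M$ is hyperbolic, $\PPP_M$ is its open positive cone and $\OG^+(M)$ is the group of isometries preserving $\PPP_M$. Groups act on the left.

\subsection{Known results}\label{subsec:known}
Let $L$ be the even unimodular lattice of signature $(1,25)$. By Conway~\cite{Co}, the chambers $\DDD(w)$ of its reflection group correspond to the \emph{Weyl vectors} $w$. These are isotropic and orthogonal to no root, and the simple roots of $\DDD(w)$ are the roots $r$ with $r\cdot w=1$. The stabilizer of $w$ is transitive on the diagrams of simple roots of type $\sA_4$ \cite[Lemma 6.1]{B87}.

For Weyl vectors $w,w'$, the difference $w'-w$ is the sum of the roots $r$ with $r\cdot w>0>r\cdot w'$. Hence, for $\xi\in\PPP_L$, the product $\xi\cdot w$ is minimal exactly when $\xi\in\DDD(w)$. Let $\Phi(\xi)$ be the finite system of roots orthogonal to $\xi$. The minimizing Weyl vectors are
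\begin{equation}\label{eq:rho}
w=\kappa-\rho,
\end{equation}
where $\rho$ runs through the half-sums of the positive systems of $\Phi(\xi)$, and $\kappa$ is a fixed vector with $\Phi(\kappa)=\Phi(\xi)$. Every finite Dynkin diagram of simple roots of $w$ arises in this way, with $\xi=w+\rho$.

We use the following results of~\cite[Sections 3.2 and 4]{KKS}.

\smallskip
(K1) There is a primitive embedding $S\subset L$, unique up to $\OG(L)$. Its orthogonal complement $R$ has a basis $a,b,c,d$ with
\begin{equation}\label{eq:R}
\begin{gathered}
a^2=b^2=-2,\quad c^2=d^2=-4,\quad a\cdot b=1,\quad c\cdot d=-2,\\
a\cdot c=b\cdot d=0,\quad a\cdot d=b\cdot c=-1 .
\end{gathered}
\end{equation}
The discriminant form of $R$ is anisotropic, with isometry group of order $12$. The group $\OG(R)$ has order $72$ and surjects onto it.

\smallskip
(K2) Let $G\subset\OG^+(S)$ be the stabilizer of the period of $X$. It is the preimage of the cyclic group of order $6$ of isometries of $S^\vee/S$. By the Torelli theorem of Ogus~\cite{Og}, $G=W\rtimes\Aut(X)$, where $W$ is generated by the reflections in roots of $S$. The Frobenius isometry fixes $h_F$ and does not belong to $G$. We put $G_0=\Aut(X,h_F)$ and $G_1=\Aut(X,h_1)$.

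\smallskip
(K3) The nef cone contains chambers $D_0,D_1,D_2$ of the form $\DDD(w)\cap\PPP_S$, with $w_S=h_F$, $h_1/5$, $h_2/5$. Their stabilizers in $G$ are $G_0$, $G_1$, $\Aut(X,h_2)$. A wall with primitive inward normal $s\in S^\vee$ has \emph{type} $[s\cdot w_S,s^2]$. The group $G_0$ is transitive on the walls of $D_0$ of type $[1,-8/5]$, and $D_1$ lies across one of them. The chamber $D_2$ lies across a wall of $D_0$ with $s^2=-6/5$. The walls of $D_1$ of the following types form $G_1$-orbits of the indicated sizes:
\[
\begin{array}{ccccc}
[3/5,-8/5]&[4/5,-8/5]&[9/5,-6/5]&[8/5,-4/5]&[9/5,-2/5]\\ \hline
8&15,\ 15&280,\ 280&15,\ 15&8
\end{array}
\]
The first orbit contains the wall shared with $D_0$, so $G_0\cap G_1\cong\mathfrak A_7$.

\subsection{The lattice $T$ and its cells}
Let $T=\langle a,b\rangle^\perp\subset L$. Then $S\subset T$ and $T^\vee/T\cong\Z/3\Z$. A \emph{mirror} is a vector of negative norm that is the projection to $T_\R$ of a root of $L$. There are two types:
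\[
\text{(I)}\ \ r\in T,\ r^2=-2;\qquad\qquad \text{(II)}\ \ v\in T^\vee,\ v^2=-4/3.
\]
They are the projections of one root and of three roots, respectively. Accordingly we put $\hat r=r$ and $\hat v=3v$.

A \emph{vertex} is a vector $u=w+a+b\in T$, where $w$ is a Weyl vector with $w\cdot a=w\cdot b=1$. We have $u^2=2$ and $u=w_T$. Let $\UUU$ be the set of vertices. It is invariant under $\OG^+(T)$, whose elements extend to isometries of $L$ preserving $\{a,b\}$. The cones $D(u)=\DDD(w)\cap\PPP_T$ are the chambers cut out by the mirrors. The \emph{walls at $u$} are the mirrors that come from simple roots of $w$. They are the $r$ with $r\cdot u=1$ and the $v$ with $v\cdot u=2$. Distinct walls at $u$ have non-negative product.

For $\xi\in\PPP_T$, the \emph{cell} $F(\xi)$ is the convex hull of the vertices minimizing $\xi\cdot u$. Its \emph{type} is the type of $\Phi(\xi)$, and its mirrors are those orthogonal to $\xi$. Projecting~\eqref{eq:rho} to $T_\R$, we see that it is the zonotope
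\[
F(\xi)=\kappa+\sum_{\pm e}\,[-\hat e/2,\ \hat e/2],
\]
where $e$ runs through its mirrors. Faces of cells are cells, and the edges at $u$ are the segments $[u,u+\hat e]$ for the walls $e$ at $u$.

The component of $\Phi(\xi)$ containing $a,b$ contributes the following mirrors, up to sign. The other components contribute mirrors of type I.
\begin{itemize}
\item[$\sA_m$:] $v_1,\dots,v_{m-2}$ of type II, and the roots $v_i-v_j$.
\item[$\sD_4$:] $v_1,v_2,v_3$ of type II, with sum zero.
\item[$\sD_5$:] $v_0,v_1,v_1',v_2,v_2'$ of type II, with $v_1+v_1'=v_2+v_2'=-v_0$, and the roots $v_1-v_2$, $v_1-v_2'$. Of the five, only $v_0$ is orthogonal to either root.
\end{itemize}
In each case the listed mirrors of type II are congruent modulo $T$. A $2$-cell is a rectangle of type $\sA_2+2\sA_1$ or $\sA_3+\sA_1$, or a hexagon of type $2\sA_2$, $\sA_4$ or $\sD_4$. If $e,e'$ are the walls of a hexagon at a vertex, the two paths to the opposite vertex cross $e,e+e',e'$ and $e',e+e',e$.

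\subsection{Labels}
Put $q_1=-d_T$, $q_2=d_T-c_T$ and $q_3=c_T$. These vectors have sum zero, norm $-10/3$ and mutual products $5/3$. They lie in one non-zero class of $T^\vee/T$, and they generate $T^\vee\cap Q$, where $Q$ is the plane orthogonal to $S$ in $T_\R$. For $t\in T_\R$ put
\[
n_i(t)=t\cdot q_i,\qquad n(t)=(n_1(t),n_2(t),n_3(t)),\qquad N(t)=\tfrac12\textstyle\sum n_i(t)^2 .
\]
Then $\ker n=S_\R$, and
\begin{equation}\label{eq:proj}
t_S\cdot t'_S=t\cdot t'+\tfrac15\textstyle\sum n_i(t)n_i(t').
\end{equation}
On $T$, the function $N$ takes values among $0,1,3,4,7,9,12,\dots$. The \emph{label} of a mirror $e$, or of the directed edge from $u$ to $u+\hat e$, is $n(\hat e)$. For type II, the entries of the label have a common non-zero residue modulo $3$. This residue is $2$ exactly when $e-q_i\in T$.

The words \emph{up to symmetry} allow a permutation of the $q_i$ and a common change of sign. By (K1), the stabilizer of $a+b$ in $\OG(R)$ maps isomorphically onto this dihedral group of order $12$, and also onto the isometry group of the discriminant form. Hence each element of $\OG^+(S)$ extends uniquely to an isometry of $L$ fixing $a+b$. Thus $G$ acts on $\UUU$. It acts on the plane of labels by rotations through multiples of $60^\circ$, and $W$ acts trivially on that plane.

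Let $u_0,u_1$ be the vertices with $D_j\subset D(u_j)$. By~\eqref{eq:proj}, $u_0=h_F$ and $N(u_1)=1$. A vertex is \emph{low} if $N\le1$.

\section{The walls at a vertex}\label{sec:walls}

Throughout this section $u$ is a vertex and $q\in\{\pm q_1,\pm q_2,\pm q_3\}$. We put $t^\circ=t-(t\cdot u)u/2$, and give $u^\perp\subset T_\R$ the positive definite form $\langle y,y'\rangle=-y\cdot y'$. Thus $|t^\circ|^2=(t\cdot u)^2/2-t^2$.

\begin{lemma}\label{lem:edge}
Let $[u,u']$ be an edge, and put $x=q\cdot u$, $x'=q\cdot u'$.
\begin{itemize}
\item[(1)] For type {\rm I}, we have $xx'\ge0$. Moreover $x'\ge x-1$ if $x\in\{0,1,2\}$, and $x'\ge1$ if $x=3$.
\item[(2)] For type {\rm II}, if $xx'<0$ then $\{x,x'\}$ is $\{1,-1\}$, $\{1,-3\}$ or $\{3,-1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $t\in T^\vee$ with $t^\circ\ne0$ we have the following lower bounds for $|t^\circ|^2$:
\[
\begin{array}{c|cc}
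&t\cdot u\text{ even}&t\cdot u\text{ odd}\\ \hline
t\in T&4&5/2\\
t\notin T&10/3&23/6
\end{array}
\]
Indeed, we may assume $t\cdot u\in\{0,1\}$. If a bound failed, we would have $(t^2,t\cdot u)=(-2,0)$ or $(0,1)$, or $t^2=-4/3$. Then $t$, or $a-t$, or one of the three roots over $t$, respectively, would be a root orthogonal to $w$.

Let $u'=u+\hat e$ and $t=q-e$. For types I and II, respectively,
\[
|t^\circ|^2=\tfrac12(x-1)^2+\tfrac{16}3+2(x'-x),\qquad
|t^\circ|^2=\tfrac12(x-2)^2+\tfrac{14}3+\tfrac23(x'-x).
\]
The first formula gives the lower bounds for $x'$ in (1). The second gives $x'\ge x-4$ for $x=1,3$, and $x'\ge0$ for $x=2$; here $t^\circ\neq0$ because $|q^\circ|\ne|e^\circ|$. Recall also that $3\nmid x'-x$ for type II.

The projections of $u,u'$ to $q^\perp$ lie in the positive cone. The reverse Cauchy--Schwarz inequality gives $u\cdot u'+\frac3{10}xx'\ge2+\frac3{10}|xx'|$. Since $u\cdot u'\le8$, the condition $xx'<0$ forces $\min(|x|,|x'|)\le3$, and the preceding bounds finish the proof.
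\end{proof}

Let $\RRR(u)$ be the set of walls of type I at $u$. Its elements correspond to the norm $4$ vectors of the Leech lattice having product $3$ with a fixed vector of norm $6$, so there are $552$ of them~\cite[Chapter 10]{CS}. The set is invariant under $r\mapsto u-r$. Hence the vectors $r^\circ$, of norm $5/2$, span $276$ equiangular lines in dimension $23$. This attains the absolute bound, so the $r^\circ$ form a spherical $5$-design~\cite{DGS}: every polynomial of degree at most $5$ has the same average over them as over their sphere. In particular
\begin{equation}\label{eq:design}
\sum_{r\in\RRR(u)}\langle r^\circ,y\rangle^2=60|y|^2,\qquad
\sum_{r\in\RRR(u)}\langle r^\circ,y\rangle^4=18|y|^4 .
\end{equation}

A wall $e$ at $u$ is a \emph{$q$-descent} if $e\cdot q<0$. A mirror is \emph{short} if it has type I and $N(\hat e)=1$, or type II and $N(\hat e)=3$.

\begin{lemma}\label{lem:desc}
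Put $x=q\cdot u$.
\begin{itemize}
\item[(1)] Let $x\in\{1,2,3\}$, $r\in\RRR(u)$ and $r\cdot q=-1$. Then $r$ is orthogonal to all other $q$-descents of type {\rm I}. If $x=3$, it is also orthogonal to those of type {\rm II}.
\item[(2)] If $x=1$, there are $23$ $q$-descents of type {\rm I}, with sum $7u+9q$. If $x=2$, there are eight, with sum $u+3q$.
\item[(3)] If $x=3$ and there is a short $q$-descent, then $q$-descents $r$ of type {\rm I} exist, and all satisfy $r\cdot q=-1$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For another $q$-descent $e$, reflection in $r$ shows that $e+(e\cdot r)r$ is a wall at $u+r$. If $e\cdot r\ge1$, its edge lowers the value $x-1$ by at least $2$ for type I, and by at least $4$ for type II. This contradicts Lemma~\ref{lem:edge}.

(2) Put $\theta=\langle r^\circ,q^\circ\rangle=x/2-r\cdot q$. We have $|q^\circ|^2=10/3+x^2/2$, and $|\theta|\le x/2+1$ by Lemma~\ref{lem:edge}. Let $\sum'$ denote summation over the $q$-descents in $\RRR(u)$. We use~\eqref{eq:design} and its polarization. For $x=1$,
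\[
4\textstyle\sum'1=\sum(\theta^2-\frac14)=92,\qquad 6\sum'r^\circ=\sum(\theta^3-\frac14\theta)r^\circ=54q^\circ .
\]
For $x=2$,
\[
24\textstyle\sum'1=\sum(\theta^4-\theta^2)=192,\qquad 12\sum'r^\circ=\sum(\theta^3-\theta)r^\circ=36q^\circ .
\]

(3) Here $\sum(\theta^2-\frac14)(\theta^2-\frac94)=240>0$, so a $q$-descent $r$ of type I exists. If $r\cdot q=-2$, then $v=q-r$ is a wall of type II at $u$. Every other wall has non-negative product with $q=r+v$. Thus $r$ and $v$ are the only $q$-descents, and neither is short.
\end{proof}

\begin{lemma}\label{lem:interior}
If $N(u)\le3$, then $u_S$ lies in the interior of $D(u)$.
\end{lemma}

\begin{proof}
This is clear if $N(u)=0$. Let $r,v$ be walls at $u$ of types I and II. We apply~\eqref{eq:proj} and Lemma~\ref{lem:edge}. If $n(u)=(1,-1,0)$, then $u_S\cdot r\ge3/5$ and $u_S\cdot v\ge2-8/15$. If $n(u)=(2,-1,-1)$, then $u_S\cdot r\ge2/5$ and $u_S\cdot v\ge8/5$.
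\end{proof}

\begin{lemma}\label{lem:hyper}
Let $s\in S^\vee$ be a primitive normal vector to a hyperplane of $\PPP_S$ cut out by a mirror. Up to symmetry, the mirrors $e$ with $e_S\in\R_{>0}s$ are as in one of the following rows. The first mirror in each row projects to $s$.
\[
\begin{array}{ccl}
&s^2&\text{mirrors}\\ \hline
{\rm(a)}&-2&\text{one root of $S$}\\
{\rm(b)}&-8/5&\text{one short mirror of type {\rm I}}\\
{\rm(c)}&-6/5&\text{one short mirror of type {\rm II}}\\
{\rm(d)}&-4/5&r,\ v=r+q_1,\ \text{ with } n(r)=(2,-1,-1)\\
{\rm(e)}&-2/5&r,\ v=r+q_1,\ v'=r-q_2,\ v+v',\ \text{ with } n(r)=(2,-2,0)
\end{array}
\]
The mirrors in {\rm(d)} and {\rm(e)} are those of cells of types $\sA_3+\sA_1$ and $\sA_4+\sA_1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:proj}, $e_S^2<0$ means $N(\hat e)\in\{0,1,3,4\}$ for type I, and $N(\hat e)\in\{3,12,21\}$ for type II. In the last two cases the label is $(-4,2,2)$ or $(-4,-1,5)$ up to symmetry. Then $e-q_1$ is a root of $T$ with label $(2,-1,-1)$ or $(2,-2,0)$.

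Two distinct mirrors with the same projection differ by an element of $\Z q_1+\Z q_2$ with $N\le16$, hence by some $q=\pm q_i$, for which $N(q)=25/3$. This is impossible for short mirrors and roots of $S$, since they have $N(e)\le1$. For a root $r$, the vector $r+q$ is a mirror exactly when $r\cdot q=2$.

Norms in $S^\vee$ lie in $\frac25\Z$. So $e_S$ can be imprimitive only if $e$ is short of type I and $e_S=2s$. If $n(e)=(-1,1,0)$, then $3e-5s-q_1+q_2$ is a root of $T$ with projection $s$, and we are in case (e). The last assertion follows from $r\cdot v=r\cdot v'=0$ and $v\cdot v'=1/3$.
\end{proof}

\section{Reduction of paths}\label{sec:paths}

Suppose that $r,v$ as in (d) are walls at $u$. Then $n_1(u)=1$. The move from $u$ to the opposite vertex $u+r+3v$ of their rectangle is a \emph{jump}; its label is $(-2,1,1)$. Suppose instead that $r,v,v'$ as in (e) are walls at $u$. Then $n(u)=(1,-1,0)$. The move to the opposite vertex $u+r+4v+4v'$ of their cell is a \emph{long jump}; it ends at a vertex with $n=(-1,1,0)$. Both definitions are understood up to symmetry.

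A \emph{step} is a jump or an edge with a short mirror. Let $\GGG$ be the graph on the low vertices whose edges are the steps and long jumps between them. Let $\sim$ be the equivalence relation on low vertices generated by adjacency in $\GGG$ and the action of $W$. A path is \emph{admissible} if it consists of steps and of edges with label zero, and all its vertices satisfy $N\le9$. The last condition is equivalent to $|n_i|\le3$ for all $i$.

\begin{proposition}\label{prop:peak}
Low vertices joined by an admissible path are equivalent.
\end{proposition}

\begin{proof}
An edge with label zero comes from a root of $S$. We remove it by applying the corresponding reflection to the rest of the path. Let $\nu$ be the maximum of $N$ on the path, and suppose $\nu>1$. Choose consecutive vertices $y,u,y'$ with $N(u)=\nu>N(y')$. By induction, it suffices to join $y$ to $y'$ by steps whose intermediate vertices have $N<\nu$.

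Up to symmetry, $n(u)$ is $(2,-1,-1)$, $(2,-2,0)$, $(3,-2,-1)$ or $(3,-3,0)$, according as $\nu=3,4,7,9$. Put
\[
\begin{array}{lll}
\alpha=(-1,1,0),&\alpha'=(-1,0,1),&\alpha''=(0,1,-1),\\
\delta=(-2,1,1),&\delta'=(-1,2,-1),&\delta''=(-1,-1,2).
\end{array}
\]
The steps from $u$ that do not increase $N$ have the following labels.
\[
\begin{array}{c|l|l}
\nu&\text{edges}&\text{jumps}\\ \hline
3&\alpha,\alpha',\delta,\delta',\delta''&\delta',\delta''\\
4,\ 9&\alpha,\alpha',\alpha'',\delta,\delta'&\text{none}\\
7&\alpha,\alpha',\alpha'',\delta,\delta',\delta''&\delta''
\end{array}
\]

For $\nu=3,4,7$ we find a set $E\subset\RRR(u)$ of mutually orthogonal short roots with two properties.
\begin{itemize}
\item[(i)] $N(u+r)<\nu$ and $N(u+r+r')<\nu$ for distinct $r,r'\in E$.
\item[(ii)] For each step from $u$ to $z$ in the table, either $z\in u+E$, or some $r\in E$ is orthogonal to the walls of the step and satisfies $N(z+r)<\nu$.
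\end{itemize}
By (ii), the path $z,\ z+r,\ u+r$ joins $z$ to $u+E$. By (i), the vertices of $u+E$ are joined to one another below the level $\nu$. So these properties suffice. In each case the inequalities follow by adding labels, and we verify the orthogonality.

\emph{Case $\nu=3$.} Let $E$ consist of the eight $q_1$-descents of type I. Their labels are $\alpha$ or $\alpha'$ by Lemma~\ref{lem:edge}. Their sum $u+3q_1$ has $n=(-8,4,4)$, so each label occurs four times. A wall $v$ of type II satisfies
\begin{equation}\label{eq:eight}
(u+3q_1)\cdot v=2+n_1(\hat v).
\end{equation}
Hence $v$ is orthogonal to all eight if $n_1(\hat v)=-2$, and to seven if $n_1(\hat v)=-1$. For an edge with label $\delta$, take any $r\in E$. For an edge with label $\delta'$, take an orthogonal $r$ with label $\alpha'$. A jump with label $\delta'$ has a wall $v$ with label $(-2,4,-2)$, and its other wall is $v+q_2$. Every $r\in E$ with label $\alpha'$ is orthogonal to both. The label $\delta''$ is symmetric to $\delta'$.

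\emph{Case $\nu=4$.} Now $n(u+3q_1)=(-8,3,5)$, so three of the eight descents have label $\alpha$. Let $E$ consist of them. They are descents for both $q_1$ and $-q_2$. Orthogonality follows from Lemma~\ref{lem:desc}(1), from~\eqref{eq:eight}, and from the analogue of~\eqref{eq:eight} for $-q_2$.

\emph{Case $\nu=7$.} The step to $y'$ is a short $q_1$-descent, so $n_1\ge-1$ on $\RRR(u)$ by Lemma~\ref{lem:desc}(3). The labels of the eight $(-q_2)$-descents of type I have sum $(-2,8,-6)$. Hence one of them, $r$, has label $\alpha$. Take $E=\{r\}$. Lemma~\ref{lem:desc}(1) gives orthogonality to every other edge in the table. A jump has walls $v$ and $v+q_3$, where $v$ has label $(-2,-2,4)$. The root $r$ is orthogonal to the $q_1$-descent $v$ and to $q_3$.

\emph{Case $\nu=9$.} Suppose that $[u,y]$ has type II. Then Lemma~\ref{lem:desc}(3) applies to $q_1$ and $-q_2$. Together with Lemmas~\ref{lem:edge} and~\ref{lem:desc}(1), it gives $r\in\RRR(u)$ with label $\alpha$ or $\alpha'$ orthogonal to this edge. The path $y,\ y+r,\ u+r$ stays below the level $9$. The same applies to $y'$, so we may assume $y=u+r$ and $y'=u+r'$ with distinct short roots $r,r'$. Their labels show that $r+r'\ne u$, so $r\cdot r'\in\{0,1\}$. If $r\cdot r'=0$, we pass through $u+r+r'$, which has $N\le7$. Otherwise the labels are $\alpha',\alpha''$ by Lemma~\ref{lem:desc}(1). The rest of their hexagon is a path of steps with values
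\[
(2,-3,1),\ (1,-2,1),\ (1,-1,0),\ (2,-1,-1),\ (3,-2,-1).\qedhere
\]
\end{proof}

We saw that a vertex with $N=3$ has a step to a low vertex. By the proposition, $\sim$ extends to all vertices with $N\le3$ in such a way that the ends of an admissible path are equivalent.

\section{The cells meeting $S_\R$}\label{sec:cells}

\begin{lemma}\label{lem:anchor}
Let $F$ be a cell that meets $S_\R$ in a single point, lying in its relative interior. Then $F$ has a vertex $u$ satisfying one of the following.
\begin{itemize}
\item[(1)] $u$ is low.
\item[(2)] $F$ has type $\sD_4$. Up to symmetry, $n(u)=(2,-1,-1)$, we have $n_1\le2$ on $F$, and some vertex of $F$ has $n_1\in\{0,-1\}$.
\end{itemize}
\end{lemma}

We call such a vertex an \emph{anchor} of $F$.

\begin{proof}
The map $n$ is injective on $F$, so $\dim F\le2$. The case $\dim F=0$ is trivial.

Say that an edge \emph{crosses} the line $n_i=0$ if $n_i$ has strictly opposite signs at its ends. By Lemma~\ref{lem:edge}, the edge then has type II and both values are odd. So no edge crosses all three lines. Labels of type II have no zero entry, so this excludes $\dim F=1$. If an edge crosses two lines, we may assume $n_1>0>n_2$ at its first vertex. By Lemma~\ref{lem:edge} and the congruence modulo $3$, its label begins with $(-2,4)$ or $(-4,2)$, and one of its ends is low.

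Now let $\dim F=2$, so that $0$ is an interior point of the polygon $n(F)$. Assume that $F$ has no low vertex.

\smallskip
\emph{Step 1: $F$ has a vertex with $N=3$.} Suppose not. Then each vertex has at most one coordinate with $|n_i|\le1$. The three lines form six rays, each of which meets the boundary of $n(F)$. For a ray on $n_i=0$, we obtain a vertex with $|n_i|\le1$, lying on the ray or at an end of the edge crossing it. Its other coordinates have the signs of the ray, because that edge crosses no other line. These six vertices are distinct and in the cyclic order of the rays. Thus $F$ is a hexagon, and opposite vertices belong to opposite rays.

Suppose that $F$ has type $\sD_4$. Its vertices are $\kappa\pm3v_i$, numbered so that $|n_i(\kappa\pm3v_i)|\le1$. Since $n_i(3v_i)$ is a non-zero integer, we get $n(\kappa)=0$. After a common change of sign, $n_i(3v_i)=1$ for all $i$. The relation $\sum v_i=0$ then shows that the labels are the cyclic permutations of some $(1,x,-x-1)$. We have $x\equiv1\pmod3$ and $x\ne1,-2$. The neighbours of $\kappa+3v_1$ have $n_1=-x$ and $n_1=x+1$. One of these values is at most $-4$, contrary to Lemma~\ref{lem:edge}(2).

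Otherwise $F$ has an edge of type I. It crosses no line, so we may assume $n_1,n_2\ge0$ on it. By Lemma~\ref{lem:edge}(1), its ends have $(n_1,n_2)=(1,k)$ and $(k',1)$ with $k,k'\ge2$. The same argument for the opposite edge shows that $n(\kappa)=0$. Let $\lambda$ be the label of the edge from $(1,k)$ to $(k',1)$. The next vertex has $n=\lambda$ for type $2\sA_2$, and $n=2\lambda$ for type $\sA_4$. So $n_2$ passes from $1$ to $1-k$ along an edge of type I, or from $1$ to $2-2k$ along an edge of type II. Both contradict Lemma~\ref{lem:edge}.

\smallskip
\emph{Step 2.} Let $n(u)=(2,-1,-1)$, and let $\lambda,\mu$ be the labels of the edges of $F$ at $u$. The vector $(-2,1,1)$ is a positive combination of them, so we may assume $\lambda_1<0$. By Lemma~\ref{lem:edge} and the absence of low vertices, after exchanging $q_2,q_3$ if necessary,
\[
\lambda=k(-1,2,-1),\qquad k\in\{1,2\}.
\]
It follows that $\mu_3>\max(\mu_1,\mu_2)$. The same restrictions leave
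\[
\mu=(0,-1,1),\quad(-1,-1,2),\quad(-2,-2,4)\quad\text{or}\quad(1,-5,4).
\]

Let $\mu=(0,-1,1)$. A rectangle would have $n_1\ge0$ throughout, so $F$ has type $\sA_4$. It has a vertex with value $n(u)+2\lambda+3\mu=0$ if $k=1$, and one with value $n(u)+\lambda+4\mu=(0,-1,1)$ if $k=2$. These are low, which is excluded.

Thus both edges have type II. If $\lambda\not\equiv\mu\pmod3$, then $F$ has type $\sA_4$. The only such pair with $k=2$ is symmetric to one with $k=1$. For $k=1$ the value $n(u)+\lambda+(\lambda+\mu)/3$ is $(0,1,-1)$ or $(1,0,-1)$, again giving a low vertex.

Hence $F$ has type $\sD_4$. If $k=2$ and $\mu=(1,-5,4)$, it has an edge from $(-1,2,-1)$ to $(0,-3,3)$, contrary to Lemma~\ref{lem:edge}. Therefore $\mu=k(-1,-1,2)$, and $n_1$ is maximal at $u$. The vertex with value $n(u)+2\lambda+\mu$ has $n_1=-1$ if $k=1$. The vertex with value $n(u)+\lambda$ has $n_1=0$ if $k=2$.
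\end{proof}

\begin{lemma}\label{lem:prism}
Let $P$ be a cell of dimension at most $3$, not of type $\sA_5$ or $\sD_5$. Any two anchors $u,u'$ of faces of $P$ are equivalent.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:interior}, a general segment in $\PPP_S$ joins the interiors of $D(u)$ and $D(u')$. It crosses only mirrors of $P$, each at most once, and so gives a path through vertices of $P$. We apply Lemma~\ref{lem:hyper}. If case (e) occurs, $P$ has no other mirrors and the path is one long jump. Otherwise the path consists of steps and of edges with label zero. We show that it is admissible.

Fix $q=\pm q_i$. We claim that along the path $q$ exceeds $\max(q\cdot u,q\cdot u')$ by at most $2$. This is clear if there are at most three steps. If there are more, it suffices to show that the total variation of $q$ is at most $5$.
\begin{itemize}
\item If all mirrors of $P$ have type I, there are at most six steps, each contributing at most $1$. If there are six, one contributes $0$, because $q$ cannot be odd on all of $r,r',r+r'$.
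\item If $P$ has exactly one mirror of type II, the variation is at most $2+3$.
\item Otherwise $P$ has type $\sA_4+\sA_1$ or $\sD_4+\sA_1$, and its four mirrors are short. The relation among the three mirrors of the hexagon shows that they contribute $2+2+0$, $2+1+1$ or $1+1+0$. The fourth contributes at most $1$.
\end{itemize}

Thus $q\le3$ on the path unless $q=2$ at an end. That end is then an anchor of a face $F$ as in Lemma~\ref{lem:anchor}(2), with $q=q_1$. Either $P=F$, or $P=F+[0,r]$ for a root $r$. In the latter case, Lemma~\ref{lem:edge}(1) at a vertex with $n_1\in\{0,-1\}$ gives $n_1(r)\le1$. So $q\le3$ on all of $P$.
\end{proof}

Let $P$ be any cell and $p$ an extreme point of the polytope $P\cap S_\R$. Lemma~\ref{lem:anchor} applies to the smallest face containing $p$. By Lemma~\ref{lem:prism}, its anchors lie in one equivalence class, which we denote by $[p]$.

\begin{proposition}\label{prop:cell}
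The class $[p]$ is the same for all extreme points $p$ of $P\cap S_\R$.
\end{proposition}

\begin{proof}
Since $S_\R$ has codimension $2$, each edge of $P\cap S_\R$ lies in a face of dimension at most $3$. By Lemma~\ref{lem:prism}, it suffices to treat types $\sA_5$ and $\sD_5$.

For cells of these types meeting $S_\R$, the number $N(\kappa)\in\frac14\Z$ is bounded. Indeed, $\kappa^2$ depends only on the type. A point $p\in P\cap S_\R$ has $p^2\ge2$ and $\kappa_S\cdot p=\kappa^2$, so $\kappa_S^2\le(\kappa^2)^2/2$.

Take a counterexample $P$ with $N(\kappa)$ maximal. Its proper faces satisfy the assertion. Hence $P\cap S_\R$ is a segment through the relative interior of $P$, and $0$ is an interior point of $n(P)$.

\smallskip
\emph{Case $n(\kappa)\ne0$.} Choose a vertex $u$ of $P$ for which $a,b$ lie at the end of the diagram $\sA_5$, or at the end of the long arm of $\sD_5$. The walls of $P$ at $u$ are $v$ of type II and $e,e'$ of type I, with $v\cdot e=1$. The pair $(v\cdot e',e\cdot e')$ is $(0,1)$ for $\sA_5$ and $(1,0)$ for $\sD_5$.

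Let $E$ be the set of $r\in\RRR(u)$ orthogonal to $v,e,e'$. On $\RRR(u)$ we have $r\cdot v\in\{0,1,2\}$. We also have $r\cdot e\in\{0,1\}$ unless $r=e$ or $u-e$, and likewise for $e'$. The polynomial
\[
\psi(r)=\tfrac12(1-r\cdot v)(2-r\cdot v)(1-r\cdot e)(1-r\cdot e')
\]
vanishes at the four exceptions, so it is the indicator function of $E$. Polarizing~\eqref{eq:design} and using $\langle v^\circ,e^\circ\rangle=0$, we get
\[
|E|=25+10\langle e^\circ,e'^\circ\rangle+15\langle v^\circ,e'^\circ\rangle ,
\]
which is $35$ for $\sA_5$ and $30$ for $\sD_5$. The function $\psi(r)r^\circ$ has degree $5$, and its average over the sphere lies in the span of $v^\circ,e^\circ,e'^\circ$. Hence $\sum_{r\in E}r$ lies in the span of $u,v,e,e'$. It is orthogonal to $v,e,e'$, so it is a multiple of $\kappa$. The multiple is positive, since $r\cdot\kappa=1$ for $r\in E$.

It follows that $N(\kappa+r)>N(\kappa)$ for some $r\in E$. The $4$-cell $P+[0,r]$ meets $S_\R$ in a polygon having $P\cap S_\R$ as an edge. Its other edges lie in $P+r$, or in cells $F+[0,r]$ with $F$ a $2$-face of $P$. All these cells satisfy the assertion, by maximality and by Lemma~\ref{lem:prism}. Going around the polygon, we see that $P$ does too, a contradiction.

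\smallskip
\emph{Case $n(\kappa)=0$.} Now $\kappa\in\PPP_S$, and the mirrors of $P$ are all the mirrors orthogonal to $\kappa$. They therefore come in complete sets as in Lemma~\ref{lem:hyper}. Case (e) is excluded by the type of $P$. In case (a), the reflection in a root of $S$ would exchange the ends of $P\cap S_\R$, so this case is excluded too.

Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the permutations of $(2,-1,-1)$. Up to a common sign, the mirrors of type II listed in Section~\ref{sec:lattices} have labels among the $\varepsilon_i$ and $-2\varepsilon_i$. A mirror with label $-2\varepsilon_i$ is orthogonal to a root of $P$ with label $\varepsilon_i$.

For $\sD_5$, this shows that $v_1,v_1',v_2,v_2'$ have labels among the $\varepsilon_i$. The sum $\varepsilon_i+\varepsilon_j$ determines $\{i,j\}$. So $v_1-v_2$ or $v_1-v_2'$ is a root of $S$, which was excluded.

For $\sA_5$, the labels of $v_1,v_2,v_3$ are distinct. If $v_1$ had label $-2\varepsilon_i$, then $v_2-v_3$ would have label $\pm\varepsilon_i$. This would force $v_2$ or $v_3$ to have label $-2\varepsilon_i$ as well. So the labels are $\varepsilon_1,\varepsilon_2,\varepsilon_3$. The ends of $P\cap S_\R$ are then the centres $\kappa\pm\frac32(v_1+v_2+v_3)$ of the two faces of type $2\sA_2$, and all vertices of these faces are low. The faces are joined by three steps crossing $v_1,v_2,v_3$ in some order. This path is admissible, a contradiction.
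\end{proof}

\begin{theorem}\label{thm:conn}
All vertices with $N=0$ are equivalent.
\end{theorem}

\begin{proof}
On the closure of $\PPP_T$, put $\varphi(\xi)=\inf_{u\in\UUU}\xi\cdot u$. This function is upper semicontinuous. Near a point $\xi\in\PPP_T$ it is positive and equals the minimum over the vertices of $F(\xi)$.

The group $\OG^+(T)$ has finite covolume and its cusps are rational. Hence every irrational isotropic ray $\R_{>0}\xi$ is a conical limit point~\cite{Bow}. That is, it is approached by vertices staying at bounded distance from a geodesic ray. Along these vertices $\xi\cdot u\to0$, so $\varphi(\xi)=0$.

Let $\PPP'$ be the connected set obtained from $\PPP_S$ by removing the rational rays. For $x\in\PPP'$, let $\xi$ maximize $\varphi$ on the compact disc $(x+Q)\cap\overline{\PPP}_T$. Then $\varphi(\xi)>0$, and $\xi$ is not on a rational ray, so $\xi\in\PPP_T$. We have $0\in n(F(\xi))$, since otherwise a direction in $Q$ positive on $F(\xi)$ would increase $\varphi$. Thus $Y(x)=F(\xi)\cap S_\R$ is non-empty. It is the set of points minimizing the product with $x$ on $\operatorname{conv}(\UUU)\cap S_\R$, so it does not depend on $\xi$. By Proposition~\ref{prop:cell} it determines one equivalence class.

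Let $x_j\to x$ in $\PPP'$, with maximizers $\xi_j$. After passing to a subsequence, the $\xi_j$ converge. Their limit $\xi$ is a maximizer for $x$, by upper semicontinuity and by continuity on $\PPP_T$. For large $j$ we have $F(\xi_j)\subset F(\xi)$, and so $Y(x_j)\subset Y(x)$. Hence the class is locally constant on $\PPP'$, and therefore constant.

Finally, if $N(u)=0$ and $x\in\PPP'$ is in the interior of $D(u)$, then $Y(x)=\{u\}$.
\end{proof}

\section{Proof of the theorems}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:walls}}

\begin{lemma}\label{lem:trans}
The group $G$ is transitive on the vertices with $N=0$, and on those with $N=1$.
\end{lemma}

\begin{proof}
For $N=0$ we argue as in~\cite[Section 5.1]{KKS}. If $u=w+a+b\in S$, then $c+w,\ a,\ b,\ d+w$ is a diagram of type $\sA_4$ of simple roots of $w$. An isometry of $L$ matching two such Weyl vectors and their diagrams preserves $\{a,b\}$ and $R$. So $\OG^+(S)$ is transitive on these vertices. By (K2), the stabilizer of $u_0$ contains an element outside the index two subgroup $G$, so $G$ is transitive too.

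If $n(u)=(1,-1,0)$, the $23$ $q_1$-descents of type I have labels $(-1,1,0)$ or $(-1,0,1)$, with sum $(-23,8,15)$. So $u$ is adjacent in $\GGG$ to eight vertices with $N=0$. By Lemmas~\ref{lem:interior} and~\ref{lem:hyper}, the edges of $\GGG$ at $u_0$ correspond to the walls of $D_0$ of type $[1,-8/5]$. These form one orbit by (K3).
\end{proof}

We normalize so that $n(u_1)=(1,-1,0)$. By Lemma~\ref{lem:interior}, an edge of $\GGG$ at $u_1$ crosses a wall of $D_1$. Lemma~\ref{lem:hyper} and~\eqref{eq:proj} show that these edges correspond exactly to the walls listed in (K3), as follows. An edge between vertices with $N=1$ has \emph{kind $k$} if its wall has $s^2=-2k/5$.
\[
\begin{array}{c|l|l|l|c}
\text{kind}&\text{edge to }u'&n(u')&\text{wall}&(u'-u_1)_S\\ \hline
&\text{type I}&(0,0,0)&[3/5,-8/5]&s\\
4&\text{type I}&(1,0,-1),\ (0,-1,1)&[4/5,-8/5]&s\\
3&\text{type II}&(0,1,-1),\ (-1,0,1)&[9/5,-6/5]&3s\\
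2&\text{jump}&(0,1,-1),\ (-1,0,1)&[8/5,-4/5]&4s\\
1&\text{long jump}&(-1,1,0)&[9/5,-2/5]&9s
\end{array}
\]
For $k=2,3,4$, the two values of $n(u')$ are obtained from $n(u_1)$ by opposite rotations. Reversing an edge and moving its initial vertex back to $u_1$ by $G$ exchanges them. So both values occur, and they distinguish the two $G_1$-orbits in (K3).

\begin{lemma}\label{lem:gen}
Let $H\subset G$ be a subgroup containing $W$, $G_0$ and $G_1$. If one edge of kind $k$ has both ends in $Hu_1$, then $Hu_1$ is closed under adjacency of kind $k$. If this holds for $k=1,\dots,4$, then $H=G$.
\end{lemma}

\begin{proof}
Moving either end of the given edge to $u_1$ by $H$ yields representatives of all $G_1$-orbits of kind $k$. This proves the first assertion. In the second case, (K3) shows that $Hu_0\cup Hu_1$ is closed under adjacency in $\GGG$. It is also closed under $W$. By Theorem~\ref{thm:conn}, $Gu_0\subset Hu_0$. Since $H$ contains the stabilizer $G_0$ of $u_0$, we get $H=G$.
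\end{proof}

Let $u'$ be the neighbour of $u_1$ across the wall with normal $s_k$. By the table, $5u'_S$ is the $k$th class in Theorem~\ref{thm:walls}. It is ample, since no root of $S$ separates it from $h_1$. By Lemma~\ref{lem:trans}, some element of $G$ takes $u_1$ to $u'$, and this element belongs to $\Aut(X)$. Conversely, an automorphism taking $h_1$ to $5u'_S$ takes $u_1$ to $u'$ by Lemma~\ref{lem:interior}. Theorem~\ref{thm:walls} now follows from Lemma~\ref{lem:gen} and $G/W\cong\Aut(X)$. \qed

\subsection{The four involutions}\label{subsec:inv}
We construct involutions $g_k\in G$ acting as $-1$ on labels. Each takes $u_1$ to a vertex joined to it by a path in $\GGG$, and so lies in $\Aut(X)$. Each acts as $-1$ on $S^\vee/S$, and so is non-symplectic by~\cite[Theorem 3.1]{OS}.

\smallskip
\emph{The involution $g_1$.} The root $2u_1-u_0$ is a wall at $u_1$ with label $(2,-2,0)$, so it defines a long jump. The subgroup of $G$ fixing both ends is $G_0\cap G_1\cong\mathfrak A_7$. There is only one orbit of directed long jumps, so some element exchanges the ends. The stabilizer of the unordered pair is therefore $\mathfrak A_7\times\Z/2\Z$ or $\mathfrak S_7$. In either case it contains an involution $g_1$ that exchanges the ends and commutes with a $3$-cycle $\tau\in\mathfrak A_7$.

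\smallskip
\emph{The involution $g_4$.} Consider paths in $\GGG$ of the form
\begin{equation}\label{eq:cube}
h,\quad h+r_1,\quad h+r_1+r_2,\quad h'=h+r_1+r_2+r_3,
\end{equation}
where $N(h)=0$ and the labels of $r_1,r_2,r_3$ are $(1,-1,0)$, $(0,1,-1)$, $(-1,0,1)$, up to a common rotation. Lemma~\ref{lem:desc}(1) at the two middle vertices gives $r_1\cdot r_2=r_2\cdot r_3=0$. Then $r_3$ is a wall at $h+r_1$, and the same lemma gives $r_1\cdot r_3=0$.

We claim that $G$ is transitive on these paths, with stabilizers of order $21$. We may assume $h=u_0$ and $h+r_1=u_1$. Then $r_2$ and $r_3$ lie in the two orbits of size $15$ of $G_1\cong\mathrm{GL}_4(\F_2)$, and there are eight choices of $r_3$ for each $r_2$. Each of the two actions is the action on the points or on the planes of $\mathbb P^3(\F_2)$. The subgroup $\mathfrak A_7$ is transitive on both. The stabilizer in $\mathfrak A_7$ of a point has orbits of sizes $1,14$ on points and $7,8$ on planes, and dually (see~\cite{Atlas}). So the eight choices form one orbit of the stabilizer of $r_2$. The claim follows, since $2520/(15\cdot8)=21$.

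By orthogonality, $h',\ h'-r_1,\ h'-r_1-r_2,\ h$ is another such path. An element of $G$ carrying~\eqref{eq:cube} to it exchanges $h,h'$ and negates each $r_i$. Its square fixes~\eqref{eq:cube}, and so has odd order. A suitable odd power is the involution $g_4$.

\smallskip
\emph{The involutions $g_2$ and $g_3$.} We use the standard coordinates for the Leech lattice $\Lambda$~\cite[Chapter 10]{CS}. They are indexed by $\Omega=\mathbb P^1(\F_{23})$, the form is $(x,y)=\frac18\sum x_iy_i$, and $\nu_K$ denotes the characteristic vector of $K\subset\Omega$.

The involution $\pi\colon t\mapsto-1/t$ belongs to $M_{24}$ and has no fixed points. It takes the dodecad $\Delta$, consisting of $\infty$ and the non-squares, to its complement. It permutes the five octads containing $\{\infty,0,1,-1\}$, so it preserves one of them, say $O$. On $\Omega\setminus O\cong\F_2^4$ it acts as an affine map $x\mapsto Mx+t$ without fixed points. Thus $t\notin\operatorname{im}(M-1)$, and some linear form vanishes on $\operatorname{im}(M-1)$ but not on $t$. Its zero set is an octad $O'$ with $\Omega=O\sqcup O'\sqcup\pi O'$.

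Write $L=\Z^2\oplus\Lambda$, with $(m,l,x)\cdot(m',l',x')=ml'+m'l-(x,x')$. The Weyl vector $w=(1,0,0)$ has simple roots $r_x=((x,x)/2-1,1,x)$. Put
\[
A=\nu_\Omega+4\nu_\infty,\qquad B=4\nu_\infty+4\nu_0,\qquad B'=2\nu_O,
\]
and define $C,D\in\Lambda$ by
\[
\begin{array}{lll}
k=3:&C=\nu_\Omega-2\nu_\Delta+4\nu_\infty,&D=2\nu_{O\setminus\Delta}-2\nu_{O\cap\Delta}+4\nu_\infty-4\nu_0,\\
k=2:&C=2\nu_{O'},&D=4\nu_\infty-\nu_\Omega+2\nu_{O'}.
\end{array}
\]
In both cases $(C,C)=(D,D)=4$, $(A,C)=(C,D)=2$ and $(A,D)=1$. Hence
\[
a=r_A,\qquad b=r_0,\qquad c=(0,1,C),\qquad d=(0,0,D)
\]
satisfy~\eqref{eq:R}, as in~\cite[Section 5.2]{KKS}. They span a primitive sublattice, since the discriminant form is anisotropic, and its complement is isomorphic to $S$. The vertex $u=w+a+b$ has $n(u)=(1,-1,0)$. By (K1) and Lemma~\ref{lem:trans}, we may use this embedding and take $u=u_1$.

The roots $r_A,r_0,r_{\pi A}$ form a diagram $\sA_3$. Let $K$ be this diagram together with $r_B$ if $k=3$, and together with $r_B,r_{B'}$ if $k=2$. It has type $\sA_3+\sA_1$ or $\sA_3+2\sA_1$. The map $\pi$ reverses $\sA_3$ and fixes the other nodes. Let $g_k$ be the product of $\pi$ and the longest element of the Weyl group of $K$. It acts as $-1$ on the span of $K$, and as $\pi$ on $K^\perp$. We have
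\[
\begin{array}{lll}
k=3:&c+\pi c=r_0+r_B,&d+\pi d=0,\\
k=2:&c+\pi c=r_A+r_{\pi A}+2r_0-r_B-r_{B'},&d+\pi d=r_B-r_{B'}.
\end{array}
\]
So $g_k$ acts as $-1$ on $R$, and it restricts to an involution in $G$. It takes $u$ to the opposite vertex of the cell defined by $K$.

Let $v=(r_{\pi A})_T=r_{\pi A}+(a+2b)/3$. For $k=3$, the walls $v,r_B$ have labels $(-2,1,1)$, $(0,1,-1)$. For $k=2$, the walls $v,r_B,r_{B'}$ have labels $(-2,4,-2)$, $(1,-2,1)$, $(-1,0,1)$. In the latter case $v=r_B-q_2$, since both are walls at $u$ and their product is negative. Thus, in both cases, $u_1$ is joined to $g_ku_1$ by an edge of kind $k$ followed by an edge of kind $4$.

\subsection{Proof of Theorem~\ref{thm:main}\,(1)}
Let $H=\langle W,G_0,g_1,\dots,g_4\rangle$, and consider the path~\eqref{eq:cube} used to define $g_4$. The stabilizer of its last three vertices has order $20160/120=168$. It lies in $G_1$ and in $g_4G_0g_4\subset H$. Its intersection with $G_0$ has order $21$. Since $G_0\cap G_1$ is maximal in $G_1$, we conclude that $G_1\subset H$.

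Both middle vertices of~\eqref{eq:cube} lie in $Hu_1$, being neighbours of $u_0$ and $g_4u_0$. By Lemma~\ref{lem:gen}, $Hu_1$ is closed under adjacency of kind $4$. The constructions of $g_1,g_2,g_3$ then give edges of kinds $1,2,3$ with both ends in $Hu_1$. Hence $H=G$. \qed

\subsection{Proof of Theorem~\ref{thm:main}\,(2) and (3)}
Let $\chi\colon G\to\{\pm1\}$ be the character that is $(-1)^j$ on elements rotating the labels through $j\cdot60^\circ$. Let $M_1,M_2,M_4$ be the sets of mirrors of type I with $N=4,3,1$, respectively. Let $M_3$ be the set of short mirrors of type II. The labels of each $M_k$ form a regular hexagon. Assign alternating signs $\epsilon(e)$ around it, so that $\epsilon(-e)=-\epsilon(e)$ and $\epsilon(ge)=\chi(g)\epsilon(e)$. For vertices $u,u'$ define the finite sum
\[
f_k(u,u')=\sum_{e\in M_k,\ e\cdot u>0>e\cdot u'}\epsilon(e).
\]
It is additive along paths, and $f_k(gu,gu')=\chi(g)f_k(u,u')$. Put $f_k(g)=f_k(u_0,gu_0)$ and $f=(f_1,\dots,f_4)$. Then
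\[
(f,\chi)\colon\Aut(X)\longrightarrow\Z^4\rtimes\{\pm1\}
\]
is a homomorphism, and $f$ vanishes on $G_0$. The covering involution of the double plane acts as $-1$ on $h_F^\perp$, hence on $S^\vee/S$, so it maps to $(0,-1)$.

The paths in Section~\ref{subsec:inv} show that, for $j=1,2,3$, we have $f_j(g_j)=\pm1$ and $f_j(g_k)=0$ if $k\ne j$. They also show that $f_4(g_4)=\pm3$. So the image of $\Aut(X)$ is $M\rtimes\{\pm1\}$ with $M\cong\Z^4$.

On a subgroup generated by $G_0$ and three elements, the values of $f$ span a group of rank at most $3$. Such a subgroup therefore has infinite index. If $g$ belongs to $G_1$ or to $\Aut(X,h_2)$, then by (K3) we can pass from $D_0$ to $gD_0$ across two walls with $s^2=-8/5$ or $-6/5$. Hence $f_1$ vanishes on the group generated by the three projective automorphism groups. This proves (2).

The character $\chi$ splits off the covering involution, so $G_0\cong\PGU(3,\F_{25})\times\Z/2\Z$, with abelianization $\Z/6\Z$. By (1), the abelianization of $\Aut(X)$ is a quotient of $\Z/6\Z\times(\Z/2\Z)^4$. It surjects onto the abelianization $(\Z/2\Z)^5$ of $M\rtimes\{\pm1\}$. It also surjects onto the rotation group $\Z/6\Z$, since the ends of an edge of kind $4$ are congruent. So it is $(\Z/2\Z)^5\times\Z/3\Z$, and at least five generators are needed.

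Finally, all proper quotients of $\PGU(3,\F_{25})$ are cyclic. In a finite group with this property, every non-trivial element belongs to a generating pair~\cite{BGH}. Choose $\sigma$ with $\langle\tau,\sigma\rangle=\PGU(3,\F_{25})$, and let $\sigma'$ be the product of $\sigma$ and the covering involution. Since $\PGU(3,\F_{25})$ has no quotient of order $2$, we have $\langle\tau,\sigma'\rangle=G_0$. The cyclic group generated by $\tau g_1$ contains both $\tau$ and $g_1$. Hence $\sigma',\ \tau g_1,\ g_2,\ g_3,\ g_4$ generate $\Aut(X)$. \qed

\end{document}
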